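\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\At}{\widetilde{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title[Duality and geodesic powers]{Duality over local rings and the expansion\\ of geodesic powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

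\begin{abstract}
Kaufman and Parzanchevski defined geodesic powers of quotients of Bruhat--Tits buildings, and proved that they are high-dimensional expanders by finding the spectra of their one-dimensional links. We give a short and self-contained proof of this theorem. The main case is the projective plane over a ring such as $\ZZ/p^r\ZZ$. Reduction modulo $p^{r-1}$ accounts for all of its eigenvalues except $\pm\sqrt{p^r}$, and these two follow from the formula for the order of an orthogonal complement. The proof computes no entry of the squared adjacency matrix, and uses no characters or representations.
\end{abstract}

\maketitle

\section{Introduction}

A simplicial complex is a \emph{high-dimensional expander} when the random walks on its vertices, and on the vertices of its links, have small second eigenvalue. The basic examples, going back to Garland \cite{Gar73}, are the \emph{$\At$-complexes}: finite quotients of the Bruhat--Tits building of $PGL_{d+1}$ over a local field. The order $q$ of the residue field is called the \emph{density} of the complex. Looking for an analogue of the powers of an expander graph, Kaufman and Parzanchevski \cite{KP22} associated with such a complex $X$ its \emph{geodesic $r$-power} $X^{(r)}$, whose top cells are closed polygons made of $d+1$ geodesics of length $r$. The purpose of this paper is to give a simple proof of their main result.

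\begin{thm*}[Main theorem]
Let $X$ be an $\At$-complex of dimension $d\geq2$ and density $q$, and let $r\geq1$. Each $(d-2)$-cell of $X^{(r)}$ has as its link either a complete bipartite graph, or a connected regular bipartite graph with spectrum
\[
\left\{\pm(q+1)q^{r-1},\ \pm\sqrt{q^{2r-1}},\ \pm\sqrt{q^{2r-2}},\ \ldots,\ \pm\sqrt{q^{r}}\right\}.
\]
Consequently, if $\lambda=\frac{\sqrt q}{q+1}<\frac1d$, then every connected component of $X^{(r)}$ is a $\frac{\lambda}{1-(d-1)\lambda}$-high dimensional expander.
\end{thm*}

The last sentence is the quantitative form of the conclusion of \cite{KP22}: connectedness and $\lambda<\frac1d$ are the hypotheses of the local-to-global criterion used there \cite[Def.~2.1]{KP22}. The power can be disconnected, and as a supplement we determine its components in Proposition \ref{prop:components}. Like the edges in a power of a graph, the cells of $X^{(r)}$ are counted with multiplicity (see \S\ref{subsec:power}).

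\medskip

The difficult part of the theorem is the spectrum of the projective plane over a finite local ring $R$, such as $\ZZ/p^r\ZZ$, and we know of four earlier computations of it. In \cite[Thm.~3.7]{KP22} the squared adjacency matrix is written out in terms of an ultrametric on the free lines in $R^3$, and a polynomial identity for it is verified by a long induction. Lavi and Parzanchevski \cite[\S5]{LP25} found a much better proof, which treats lines against free submodules of any rank. They sort pairs of lines by relative position, count the common neighbors in each position, and find the eigenvalues of the resulting matrix. Lavi \cite{Lav26} treats every pair of ranks, using the representation theory developed by Bader and Onn \cite{BO12}. Finally, for odd $q$ the spectrum had already been obtained by Nica \cite{Nic17}, from the absolute values of Eisenstein sums over an unramified extension of $R$. The last three works cover more graphs than the main theorem needs. Our contribution is only the proof.

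\subsection{The idea of the proof}

The plane is described by the orthogonality matrix $N$ of the free lines in $R^3$. For two such lines $x$ and $y$, the $(x,y)$-entry of $N^2$ is the number of lines in $x^\perp\cap y^\perp$, while the $(x,y)$-entry of the identity matrix is the number of lines in $x\cap y$. Had we counted vectors instead of lines, the two matrices would be proportional, since duality gives
\[
|x^\perp\cap y^\perp|=q^r\,|x\cap y|
\]
whatever the position of $x$ and $y$. The discrepancy comes from the non-primitive vectors, and these only see the reduction of $y$ to the plane of level $r-1$. Hence $N^2=q^r$ on the functions which sum to zero on the fibers of the reduction. The complementary functions come from level $r-1$, and induction finishes the proof (Theorem \ref{thm:spectrum}). There is no need to classify pairs of lines, to count common neighbors, or to diagonalize the matrix of these counts.

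The ingredients are familiar. The splitting into old and new functions is the one used for lifts of graphs \cite{BL06}, and in our setting it yields the known decomposition of the functions on lines under $GL_3(R)$ \cite{BO12,Lav26}. The identity above is Plancherel's formula for the indicator functions of two subgroups, so the argument is a counting version of the classical relation between the Radon and Fourier transforms \cite{Hel80}.

We also reprove the description of the links by free flags (Proposition \ref{prop:links}), which \cite{LP25} quotes from \cite[Prop.~3.6]{KP22}. Here we follow the outline of \cite{KP22}, but one application of Nakayama's lemma replaces the transitivity of $PGL_{d+1}$ on geodesics and the study of maximal refinements of flags. The passage from links to global expansion is Oppenheim's \cite{Opp18}, and we include his short argument.

\section{Definitions}

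\subsection{Simplicial complexes}\label{subsec:complexes}

All our complexes are pure, and an $i$-cell has $i+1$ vertices. The \emph{link} $Y_\tau$ of a cell $\tau$ in a complex $Y$ consists of the sets $\sigma\setminus\tau$ with $\tau\subseteq\sigma\in Y$. For finite $Y$ of positive dimension, choose a top cell uniformly at random, and list its vertices in a uniformly random order $u,v,\ldots$. The \emph{normalized adjacency operator} of $Y$ is
\[
(Tf)(u)=\EE\left[f(v)\mid u\right].
\]
Thus edges are weighted by the number of top cells which contain them, as in \cite{Opp18}, and on a graph $T$ is the simple random walk. We write $\mu(Y)$ for the second largest eigenvalue of $T$, counted with multiplicity. It is smaller than $1$ exactly when $Y$ is connected.

\begin{defn}
A finite $d$-dimensional complex $Y$ is a \emph{$\lambda$-high dimensional expander} if $\mu(Y_\tau)\leq\lambda$ for all cells $\tau$ of dimension at most $d-2$, including $\tau=\emptyset$.
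\end{defn}

\subsection{\texorpdfstring{$\At$}{A}-complexes}

Fix a non-archimedean local field $F$, with ring of integers $\cO$, uniformizer $\pi$ and $|\cO/\pi\cO|=q$. Fix also $d\geq2$ and $r\geq1$, and put
\[
n=d+1,\qquad R=\cO/\pi^r\cO,\qquad\text{so that }|R|=q^r.
\]
The \emph{building} $\cB$ is the clique complex of the following graph. Its vertices are the homothety classes $[L]$ of $\cO$-lattices in $F^n$, and $[L]$ is adjacent to $[L']$ whenever $\pi L\subsetneq L'\subsetneq L$. The directed edge $[L]\to[L']$ has \emph{color one} if $[L:L']=q$. The \emph{color} of the vertex $[g\cO^n]$ is $\ord_\pi\det g\in\ZZ/n\ZZ$, and it increases by one along such an edge. An \emph{$\At$-complex} of dimension $d$ and density $q$ is a quotient $X=\Gamma\backslash\cB$, where $\Gamma\leq PGL_n(F)$ is a cocompact lattice which acts freely on the geometric realization of $\cB$.

\subsection{Geodesic powering}\label{subsec:power}

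\begin{defn}[{\cite[\S2.3]{KP22}}]\label{def:power}
An \emph{$r$-geodesic} is a path of $r$ edges of color one in which no three consecutive vertices form a triangle. The \emph{geodesic $r$-power} $\cB^{(r)}$ is the complex generated by the following $d$-cells: the sets of $n$ vertices which can be ordered cyclically so that an $r$-geodesic leads from each one to the next.
\end{defn}

For $X=\Gamma\backslash\cB$ we put $X^{(r)}=\Gamma\backslash\cB^{(r)}$, where different orbits of cells are kept apart even if they have the same vertices. A nontrivial element of $\Gamma$ cannot preserve a nonempty finite set of vertices, as it would fix the circumcenter of that set in $\cB$. Therefore $\cB^{(r)}\to X^{(r)}$ is a covering, and it preserves the links of nonempty cells.

\begin{rem}
Suppose that every nontrivial element of $\Gamma$ moves every vertex to graph distance greater than $nr$. Then $X^{(r)}$ is the simplicial complex obtained by applying Definition \ref{def:power} directly to $X$. Indeed, being geodesic is a local condition, closed paths of length $nr$ in $X$ lift to closed paths, and the projection is injective on the vertices of each star in $\cB^{(r)}$, since they lie within distance $nr/2$ of its center. Without such an assumption multiplicities are needed, because the links of $\cB^{(r)}$ have more vertices than $X$ once $r$ is large. In \cite{KP22} the links are likewise computed in $\cB^{(r)}$.
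\end{rem}

\section{Expansion in the power-complex}

\subsection{Links and free flags}

A vector in a free $R$-module $W$ is \emph{primitive} if it is not in $\pi W$. Equivalently, one of its coordinates is a unit, so that it is part of a basis. A \emph{line} is a submodule spanned by a primitive vector, which is the same as a submodule isomorphic to $R$.

\begin{defn}
Let $W$ be a free $R$-module of rank $m$. A \emph{full free flag} in $W$ is a chain $0=M_0\subset M_1\subset\dots\subset M_m=W$ with $M_{i+1}/M_i\cong R$ for all $i$. We denote by $\PP(W)$ the complex whose top cells are the sets $\{M_1,\dots,M_{m-1}\}$.
\end{defn}

Extensions of free modules split, so $M_j/M_i$ is free of rank $j-i$ for $i\leq j$. The complex $\PP(R^m)$ is the free projective space $\PP^{m-1}_{\mathrm{fr}}(R)$ of \cite{KP22}.

\begin{lem}\label{lem:geodesic}
The endpoints of the $r$-geodesics starting at $[L]$ are the classes $[L']$ with $L'\subset L$ and $L/L'\cong R$.
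\end{lem}

\begin{proof}
A color-one path of length $r$ from $[L]$ is a chain $L=L_0\supset\dots\supset L_r$ with successive indices $q$. Rescaling a lattice changes its index by a power of $q^n$, and $n>2$, so $[L_i]$ is adjacent to $[L_{i+2}]$ if and only if $\pi L_i\subseteq L_{i+2}$. The path is thus geodesic if and only if $\pi L_i\not\subseteq L_{i+2}$ for $0\leq i\leq r-2$.

If $L/L'\cong R$, the chain $L_i=\pi^iL+L'$ has this property. Conversely, along a geodesic we have $L_{i+1}=\pi L_i+L_{i+2}$, since $L_{i+1}/L_{i+2}$ is simple. Hence
\[
L_1\subseteq\pi L+L_2\subseteq\dots\subseteq\pi L+L_r.
\]
So $M=L/L_r$ satisfies $|M/\pi M|\leq q$, and it is cyclic by Nakayama's lemma. As $|M|=q^r$, we get $M\cong R$.
\end{proof}

\begin{prop}\label{prop:links}
The link of a nonempty cell $\tau$ of $\cB^{(r)}$ is a join of complexes $\PP(W)$. If $\dim\tau=d-2$, it is a complete bipartite graph or a copy of $\PP(R^3)$.
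\end{prop}

\begin{proof}
Let $[L]\in\tau$. By Lemma \ref{lem:geodesic}, a closed polygon of $n$ geodesics of length $r$ based at $[L]$ has as its corners a chain $L=L_0\supset L_1\supset\dots\supset L_n$ with $L_i/L_{i+1}\cong R$ and $[L_n]=[L]$, and every such chain arises. Comparing indices gives $L_n=\pi^rL$, so these chains are the full free flags in $V=L/\pi^rL$. For $i<n$ the module $L_i/\pi^rL$ is free and nonzero, so $L_i\not\subseteq\pi L$. A vertex of $\cB$ has only one representative which lies in $L$ and not in $\pi L$, so different nonzero members of free flags give different vertices. The link of $[L]$ is therefore $\PP(V)$.

The other vertices of $\tau$, together with $0$ and $V$, form a chain whose successive quotients $W$ are free. Completing it to a full free flag means choosing a full free flag in each $W$ independently, so the link of $\tau$ is the join of the complexes $\PP(W)$. If $\dim\tau=d-2$, then $\sum_W(\rank W-1)=2$. Apart from quotients of rank one, which contribute no vertices, there are then either two of rank two or one of rank three. These give a complete bipartite graph and $\PP(R^3)$, respectively.
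\end{proof}

\subsection{Spectrum of the links}

Let $P_r$ be the set of lines in $R^3$. Each line contains $|R^\times|$ primitive vectors, and each primitive vector lies in one line, so
\[
|P_r|=\frac{q^{3r}-q^{3r-3}}{q^r-q^{r-1}}=(q^2+q+1)q^{2r-2}.
\]
Let $\rho\colon P_r\to P_{r-1}$ be the reduction modulo $\pi^{r-1}$, where $P_0$ is a single point. This map is onto. Orthogonality refers to the standard bilinear form on $R^3$, and every submodule $M\leq R^3$ satisfies
\begin{equation}\label{eq:perp}
|M^\perp|=|\Hom(R^3/M,R)|=|R^3/M|.
\end{equation}
The second equality holds because $R^3/M$ is a direct sum of modules $R/\pi^kR$ with $k\leq r$, and $\Hom(R/\pi^kR,R)\cong\pi^{r-k}R$ has $q^k$ elements.

\begin{thm}\label{thm:spectrum}
The bipartite graph $\PP(R^3)$ is connected and $(q+1)q^{r-1}$-regular. Its eigenvalues are $\pm(q+1)q^{r-1}$, each once, and $\pm\sqrt{q^{2r-j}}$ for $1\leq j\leq r$, each with multiplicity $|P_j|-|P_{j-1}|>0$. In particular, $\mu(\PP(R^3))=\frac{\sqrt q}{q+1}$.
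\end{thm}

\begin{proof}
A submodule of $R^3$ with quotient $R$ is the kernel of a surjective linear form, unique up to a unit, so it equals $x^\perp$ for a unique line $x$. After permuting the coordinates, we can write $x=R(1,a,b)$. Then $x^\perp\cong R^2$, and the lines in it are listed without repetition by
\begin{equation}\label{eq:pencil}
R(-as-bt,\,s,\,t),\qquad (s,t)\in(\{1\}\times R)\ \sqcup\ (\pi R\times\{1\}).
\end{equation}
Each of these $(q+1)q^{r-1}$ lines forms a full free flag with $x^\perp$. The adjacency matrix of $\PP(R^3)$ is therefore $\left(\begin{smallmatrix}0&N_r\\N_r&0\end{smallmatrix}\right)$, where $N_r$ is the symmetric operator
\[
(N_rf)(x)=\sum_{y\perp x}f(y)\qquad(f\colon P_r\to\mathbb{R}),
\]
and its eigenvalues are the two square roots of each eigenvalue of $N_r^2$. Call a function on $P_r$ \emph{old} if it is constant on each fiber of $\rho$, and \emph{new} if it sums to zero on each fiber. These two spaces are orthogonal complements.

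\smallskip
\emph{Old functions.} For $r=1$ these are the constants, on which $N_1=q+1$. For $r\geq2$, the list \eqref{eq:pencil} shows that $\rho$ maps the lines orthogonal to $x$ onto the lines orthogonal to $\rho(x)$, and is $q$-to-one on them. Hence
\[
N_r(g\circ\rho)=q\,(N_{r-1}g)\circ\rho.
\]

\smallskip
\emph{New functions.} For any two lines $x,y$, \eqref{eq:perp} and $|x+y|\,|x\cap y|=|x|\,|y|=q^{2r}$ give
\[
|x^\perp\cap y^\perp|=\frac{q^{3r}}{|x+y|}=q^r\,|x\cap y|.
\]
The number of primitive vectors in $x^\perp\cap y^\perp$ is $|R^\times|\,N_r^2(x,y)$, and in $x\cap y$ it is $|R^\times|\,\delta_{x,y}$. For a non-primitive vector $\pi v$, we have
\[
\pi v\in y^\perp\iff v\perp\pi y,\qquad\qquad \pi v\in y\iff\pi v\in\pi y,
\]
and $\pi y=\pi(y+\pi^{r-1}R^3)$ is determined by $\rho(y)$. So for fixed $x$, the number of non-primitive vectors in either intersection is an old function of $y$, and it contributes nothing to a sum against a new function $f$. Therefore
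\[
|R^\times|\,(N_r^2f)(x)=\sum_y|x^\perp\cap y^\perp|\,f(y)=q^r\sum_y|x\cap y|\,f(y)=q^r\,|R^\times|\,f(x),
\]
that is, $N_r^2f=q^rf$.

\smallskip
Thus $N_r^2$ has the eigenvalue $q^r$ on a space of dimension $|P_r|-|P_{r-1}|$. On the complement it acts as $q^2N_{r-1}^2$, or as $(q+1)^2$ if $r=1$. The spectrum follows by induction on $r$, and the graph is connected because its degree is a simple eigenvalue.
\end{proof}

Proposition \ref{prop:links} and Theorem \ref{thm:spectrum} prove the first assertion of the main theorem.

\subsection{From links to global expansion}

The second assertion follows from Oppenheim's descent lemma. We recall its proof, which applies equally to complexes with multiple cells.

\begin{lem}[\cite{Opp18}]\label{lem:descent}
Let $Y$ be a finite connected complex of dimension at least two. If $\mu(Y_u)\leq\alpha<1$ for every vertex $u$, then $\mu(Y)\leq\frac{\alpha}{1-\alpha}$.
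\end{lem}

\begin{proof}
Let $u,v,w$ be the first three random vertices in \S\ref{subsec:complexes}. Put $\mu=\mu(Y)$, and take a real $f$ with $Tf=\mu f$ and $\EE[f(u)^2]=1$. Given $u$, the pair $(v,w)$ is the random edge of $Y_u$, and $f(v)$ has mean $\mu f(u)$. The bound on $\mu(Y_u)$ gives
\[
\EE\left[f(v)f(w)\mid u\right]\leq\alpha\,\EE\left[f(v)^2\mid u\right]+(1-\alpha)\mu^2f(u)^2.
\]
Averaging over $u$ yields $\mu\leq\alpha+(1-\alpha)\mu^2$, that is, $(1-\mu)\bigl(\alpha-(1-\alpha)\mu\bigr)\geq0$. Since $Y$ is connected, $\mu<1$, and the claim follows.
\end{proof}

\begin{proof}[End of the proof of the main theorem]
We first check that the link of a nonempty cell is connected when it has positive dimension. A join of two nonempty complexes is connected, so by Proposition \ref{prop:links} it is enough to consider $\PP(W)$ with $\rank W\geq3$. Every vertex of $\PP(W)$ is a line or is adjacent to one. In a suitable basis any two lines have the form $Re_1$ and $R(ae_1+be_2)$, and then both are adjacent to $Re_1+Re_2$.

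Now let $Y$ be a component of $X^{(r)}$, and put $\lambda_k=\frac{\lambda}{1-(k-1)\lambda}$ for $1\leq k\leq d$. As $\lambda<\frac1d$, we have $\lambda_1<\dots<\lambda_d<1$ and $\lambda_{k+1}=\frac{\lambda_k}{1-\lambda_k}$. The one-dimensional links of $Y$ have $\mu\leq\lambda_1$, by Theorem \ref{thm:spectrum} and because complete bipartite graphs have $\mu\leq0$. By Lemma \ref{lem:descent} and induction, the $k$-dimensional links have $\mu\leq\lambda_k$, up to and including $Y_\emptyset=Y$. Hence $Y$ is a $\lambda_d$-high dimensional expander.
\end{proof}

We close by describing the components. That there can be several is already visible in the trivial spectrum in \cite[Thm.~3.9]{KP22}.

\begin{prop}\label{prop:components}
Two vertices lie in the same component of $\cB^{(r)}$ if and only if their colors agree modulo $\gcd(r,n)$. Hence $X^{(r)}$ is connected if and only if $r$ and the numbers $\ord_\pi\det\gamma$, $\gamma\in\Gamma$, generate $\ZZ/n\ZZ$. In particular, it is connected whenever $r$ is prime to $d+1$.
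\end{prop}

\begin{proof}
The condition on colors is necessary, since an $r$-geodesic adds $r$ to the color. For the converse, note that $[L]$ and $[L']$ are adjacent in $\cB^{(r)}$ whenever $L/L'\cong R$, since the kernel of a surjection $R^n\to R$ belongs to a full free flag. By the elementary divisor theorem, any two vertices are $[L_0]$ and $[L_a]$, where $L_a=\bigoplus_i\pi^{a_i}\cO e_i$ for $a\in\ZZ^n$ and a suitable basis of $F^n$. Their colors differ by $\sum_i a_i$.

The component of $[L_a]$ does not change if we add $1$ to all coordinates of $a$, or add $r$ to one of them. Nor does it change if we add $1$ to one coordinate and subtract $1$ from another. Indeed, two lattices $\langle\pi u,v\rangle\oplus C$ and $\langle u,\pi v\rangle\oplus C$ both contain
\[
\langle\pi(u+v),\pi^rv\rangle\oplus C=\langle\pi(u+v),\pi^ru\rangle\oplus C
\]
with quotient $R$. These moves and their inverses lead from $0$ to every $a$ with $\gcd(r,n)\mid\sum_i a_i$. Finally, the components of $X^{(r)}$ are the $\Gamma$-orbits of those of $\cB^{(r)}$, and $\gamma$ shifts all colors by $\ord_\pi\det\gamma$.
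\end{proof}

\begin{thebibliography}{Opp18}

\bibitem[BL06]{BL06}
Y.~Bilu and N.~Linial, \emph{Lifts, discrepancy and nearly optimal spectral gap}, Combinatorica \textbf{26} (2006), 495--519.

\bibitem[BO12]{BO12}
U.~Bader and U.~Onn, \emph{On some geometric representations of $GL_N(\mathfrak{o})$}, Comm. Algebra \textbf{40} (2012), 3169--3191.

\bibitem[Gar73]{Gar73}
H.~Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. \textbf{97} (1973), 375--423.

\bibitem[Hel80]{Hel80}
S.~Helgason, \emph{The Radon transform}, Progress in Mathematics, Birkh\"auser, 1980.

\bibitem[KP22]{KP22}
T.~Kaufman and O.~Parzanchevski, \emph{Free flags over local rings and powering of high dimensional expanders}, Int. Math. Res. Not. IMRN (2022), no.~19, 14741--14769; arXiv:1909.02473.

\bibitem[Lav26]{Lav26}
Y.~Lavi, \emph{The spectrum of free projective geometries over finite chain rings}, arXiv:2611.16443 (2026).

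\bibitem[LP25]{LP25}
Y.~Lavi and O.~Parzanchevski, \emph{Geometry over finite local rings: Rigidity and isospectrality}, arXiv:2510.09324 (2025).

\bibitem[Nic17]{Nic17}
B.~Nica, \emph{Unimodular graphs and Eisenstein sums}, J. Algebraic Combin. \textbf{45} (2017), 423--454; arXiv:1505.05034.

\bibitem[Opp18]{Opp18}
I.~Oppenheim, \emph{Local spectral expansion approach to high dimensional expanders, Part I: Descent of spectral gaps}, Discrete Comput. Geom. \textbf{59} (2018), 293--330.

\end{thebibliography}

\end{document}
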